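\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.7in,textwidth=6.7in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\LL}{\mathcal L}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\pmod}[1]{\,\,({\rm mod}\,\,{#1})}

\begin{document}
\title{Distributions of $t$-hooks for arbitrary and growing moduli}
\author{Claude}
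\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $t\ge2$ and a fixed odd prime $b$, Bringmann, Craig, Males, and Ono found an asymptotic formula for the number of partitions of $n$ whose number of $t$-hooks lies in a given class modulo $b$. We extend the formula to every modulus, and we allow both $t$ and $b$ to grow with $n$. For all $t\ne4$ we determine the exact range of moduli in which it holds uniformly. This range is $b=o(n^{1/4})$ for $t\in\{2,3\}$, it is $b=o(\sqrt{n/\log\log n})$ for $t=5$, and it is $b=o(\sqrt t/\sinh(\pi t/\sqrt{24n}))$ for $t\ge6$. For $t=4$ we obtain the optimal exponent $\frac12$. We also find the sharp range in total variation for every $t\ge2$. For $t=3$ it ends with a Gaussian transition at $\sqrt n/(\log n)^{\log2}$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

We write $\lambda\vdash n$ if $\lambda$ is a \emph{partition} of $n$. By the theorem of Hardy and Ramanujan \cite{HR}, the number of these satisfies
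\[
p(n)\sim\frac1{4\sqrt3n}\cdot e^{\pi\sqrt{\frac{2n}3}}.
\]
The \emph{hook length} of a cell in the Young diagram of $\lambda$ counts that cell together with the cells to its right and the cells below it. Let $\mathcal H_t(\lambda)$ be the multiset of hook lengths that are divisible by $t$, called the \emph{$t$-hooks}. We study how $p(n)$ splits into the numbers
\[
p_t(a,b;n):=\#\{\lambda\vdash n:\ \#\mathcal H_t(\lambda)\equiv a\pmod b\}.
\]

Craig and Pun \cite{CP} treated $b=2$ and found a bias for odd $t$. Bringmann, Craig, Males, and Ono \cite[Theorem 1.1]{BCMO} proved that $p_t(a,b;n)\sim c_t(a,b;n)p(n)$ for fixed $t\geq 2$ and a fixed odd prime $b$, with an explicit density $c_t(a,b;n)$. They also found progressions on which $p_2$ and $p_3$ vanish, which McSpirit and Scheckelhoff \cite{MS} explained combinatorially.

Other work concerns the size of $\#\mathcal H_t(\lambda)$. For fixed $t$, it fluctuates on the scale $\sqrt n$ according to a Gamma law; see Lulov and Pittel \cite{LP}, Ayyer and Sinha \cite{AS}, and Griffin, Ono, and Tsai \cite{GOT}. The partitions without $t$-hooks, the \emph{$t$-cores}, were counted asymptotically for fixed $t\ge6$ in \cite{LP} and by Anderson \cite{An}, and for growing $t$ by Tyler \cite{Ty}. Peluse and Soundararajan \cite{PS} bounded the lower tail of $\#\mathcal H_t(\lambda)$ uniformly in $t$.

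Here we ask for the full range of $t$ and $b$ in which the asymptotic formula of \cite{BCMO} is true. We first define the density for general $b$. For $m\in\Z$ put $\widetilde m:=m+\frac{t^2-1}{24}$. This is a $p$-adic integer for each prime $p\nmid t$. Let $R_d$ be the Ramanujan sum, so that $R_{p^j}(x)=p^j\one_{p^j\mid x}-p^{j-1}\one_{p^{j-1}\mid x}$ for $j\ge1$. For $p\nmid t$ and $j\ge1$ we set
\begin{equation}\label{Adef}
A(p^j;m):=p^{-\frac{j(t-1)}2}\cdot
\begin{cases}
\leg pt^jR_{p^j}(\widetilde m)&\text{if $t$ is odd},\\[2pt]
R_{p^j}(\widetilde m)&\text{if $t$ and $j$ are even},\\[2pt]
p^{j-\frac12}\leg{(-1)^{t/2+1}\,2\widetilde m/p^{j-1}}p&\text{if $t$ is even and $j$ is odd}.
\end{cases}
\end{equation}
The symbols are Jacobi symbols, and the last one is read as $0$ if $p^{j-1}\nmid\widetilde m$. We then define
\begin{equation}\label{cdef}
\delta_{p,k}(m):=1+\sum_{j=1}^kA(p^j;m),\qquad
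c_t(a,b;n):=\frac1b\prod_{p^k\|b,\ p\nmid t}\delta_{p,k}(n-ta).
\end{equation}
For prime $b$ these are the densities of \cite{BCMO,CP}. We shall see that $p_t(a,b;n)=0$ whenever $c_t(a,b;n)=0$.

From now on the integers $t$, $b$, and $B$ may depend on $n$, and $n\to\infty$. We say that the formula
\begin{equation}\label{main}
p_t(a,b;n)\sim\frac{c_t(a,b;n)}{4\sqrt3n}\cdot e^{\pi\sqrt{\frac{2n}3}}
\end{equation}
\emph{holds up to $B$} if the ratio of its two sides tends to $1$ uniformly over all $b\le B$ and all $a$ with $c_t(a,b;n)\ne0$. Let
\[
\sigma_t(n):=\frac{\sqrt t}{\sinh\left(\pi t/\sqrt{24n}\right)},\qquad
B_t(n):=\begin{cases}n^{1/4}&\text{if }t\in\{2,3\},\\ \sqrt{n/\log\log n}&\text{if }t=5,\\ \sigma_t(n)&\text{if }t\ge6.\end{cases}
\]
Note that $\sigma_t(n)\asymp\sqrt{n/t}$ for $t\le\sqrt n$.

\begin{theorem}\label{T1}
For $t\ge2$ and $B\ge2$, the following are true.
\begin{enumerate}
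\item If $t\ne4$, then \eqref{main} holds up to $B$ if and only if $B=o(B_t(n))$.
\item If $t=4$ and $\eps>0$ is fixed, then \eqref{main} holds up to $B$ if $B\le\sqrt n\exp(-(\log n)^{\frac12+\eps})$, and only if $B=o(\sqrt n/\log\log n)$.
\item If $t=4$ and no Dirichlet $L$-function has a zero with real part greater than $\frac78$, then \eqref{main} holds up to any $B\le\sqrt n/(\log n)^{90}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in (3) is the main result of the recent preprint \cite{OAI}. None of our other statements depend on it. We have not determined the exact range for $t=4$. Doing so appears to require cancellation in sums of Legendre symbols over arbitrary intervals far shorter than those covered by the Burgess bound.
\end{remark}

For $t\in\{3,4,5\}$, the failure of \eqref{main} is at first caused by classes of negligible total mass. It is therefore natural to consider the total variation distance
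\[
\Delta_t(b;n):=\frac12\sum_{a=0}^{b-1}\left|\frac{p_t(a,b;n)}{p(n)}-c_t(a,b;n)\right|.
\]
Here we obtain the sharp range for every $t$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{T2}
For $b\ge2$, the following are true.
\begin{enumerate}
\item If $t\ge4$, then $\Delta_t(b;n)\to0$ if and only if $b=o(\sigma_t(n))$.
\item Define the real number $\xi$ by $b=\sqrt n\,(\log n)^{-\log2}\,2^{\xi\sqrt{\log\log n}}$. Then $\Delta_3(b;n)=\Phi(\xi)+o(1)$.
\item If $b=o(n^{1/4})$, then $\Delta_2(b;n)\to0$. For prime $b$ the converse holds.
\end{enumerate}
\end{theorem}

A transition of the same shape as in (2) was found by Green and Soundararajan \cite{GrS} in their work on covering integers by the forms $x^2+dy^2$.

For fixed $t$ and $b$ we obtain all limiting distributions, together with a complete list of the vanishing progressions.

\begin{corollary}\label{C}
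If $t\geq 2$, $b$, $a_1$, and $a_2$ are fixed, then
\[
\lim_{n\to\infty}\frac{p_t(a_1,b;bn+a_2)}{p(bn+a_2)}=c_t(a_1,b;a_2).
\]
This limit is $\frac1b$ for all $a_1$ if and only if every prime factor of $b$ divides $t$. It is zero exactly in the following cases, and then $p_t(a_1,b;bn+a_2)=0$ for all $n$.
\begin{enumerate}
\item We have $t=2$, and $8a_2-16a_1+1$ is not a square modulo the odd part of $b$.
\item We have $t=3$, and $\ord_p(3a_2-9a_1+1)$ is odd and less than $\ord_p(b)$ for some prime $p\equiv2\pmod3$.
\end{enumerate}
\end{corollary}

The proof in \cite{BCMO} applies an exact formula for modular forms to each $b$-th root of unity. We instead study the size of the $t$-core in residue classes. Section~\ref{S2} sets this up and identifies $c_t(a,b;n)$ as a local density. Section~\ref{S3} treats $t=2$ and $t\ge6$, and proves Theorem~\ref{T2} (1). Section~\ref{S4} treats $t\in\{4,5\}$, and Section~\ref{S5} treats $t=3$. Examples are given in Section~\ref{S6}.

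By passing to subsequences, we may always assume that $t$ is fixed or that $t\to\infty$. In the first case implied constants may depend on $t$, and in the second they are absolute. Throughout we write
\[
e(x):=e^{2\pi ix},\qquad\kappa:=\frac{t-1}2,\qquad s:=\frac\pi{\sqrt{6n}}.
\]
The standard tools that we use (Weil's bound, the large sieve, the explicit formula, and the Siegel--Walfisz theorem) can be found in \cite{IK}.

\section{Asymptotics for the $t$-core generating function}\label{S2}

\subsection{Work of Han and of Garvan, Kim, and Stanton}
Let $P(z):=\prod_{j\ge1}(1-z^j)^{-1}$, and write
\[
P(z)^t=\sum_{w\ge0}k_t(w)z^w,\qquad\frac{P(z)}{P(z^t)^t}=\sum_{m\ge0}a_t(m)z^m.
\]
Then $a_t(m)$ is the number of $t$-cores of size $m$. Han \cite[Corollary 5.1]{Han} showed that $\sum_\lambda\zeta^{\#\mathcal H_t(\lambda)}z^{|\lambda|}=P(\zeta z^t)^tP(z)/P(z^t)^t$. Equivalently,
\begin{equation}\label{Han}
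\#\{\lambda\vdash n:\ \#\mathcal H_t(\lambda)=w\}=k_t(w)\,a_t(n-tw).
\end{equation}

Let $\Lambda:=\{(x_0,\dots,x_{t-1})\in\Z^t:\sum x_j=0\}$. This is an even lattice of determinant $t$. Put $\rho:=(j-\kappa)_{0\le j<t}$ and
\begin{equation}\label{Q}
Q(x):=\frac t2|x|^2+\sum_jjx_j=\frac t2\left|x+\frac\rho t\right|^2-\frac{t^2-1}{24}\qquad(x\in\Lambda).
\end{equation}
Garvan, Kim, and Stanton \cite{GKS} proved that $a_t(m)=\#\{x\in\Lambda:Q(x)=m\}$.

\subsection{Evaluating certain Gauss sums}
Let $G(h/d)$ be the average of $e(hQ(x)/d)$ over $x\in\Lambda/d\Lambda$. It depends only on the rational number $h/d$.

\begin{lemma}\label{Gauss}
Let $\gcd(h,d)=1$. Then $G(h/d)=0$ if $\gcd(d,t)>1$, and $|G(h/d)|=d^{-\kappa}$ otherwise. For $p\nmid t$ and $j\ge1$ we have
\[
\sum_{\substack{h\bmod p^j\\ p\nmid h}}G\left(\frac h{p^j}\right)e\left(-\frac{hm}{p^j}\right)=A(p^j;m).
\]
\end{lemma}

\begin{proof}
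If $p\mid\gcd(d,t)$, then translating $x$ by $\frac dp(-1,1,0,\dots,0)$ changes $Q(x)$ by $\frac dp$ modulo $d$. Hence $G(h/d)=0$.

By the Chinese Remainder Theorem it remains to treat $d=p^j$ with $p\nmid t$. Then $\rho/t\in\Lambda\otimes\Z_p$. So \eqref{Q} gives $G(h/d)e(-hm/d)=G_0\,e(-h\widetilde m/d)$, where $G_0$ is the normalized Gauss sum of the form $\frac t2|y|^2$. The associated bilinear form has rank $t-1$ and determinant $t^t$.

For odd $p$ we diagonalize over $\Z_p$. The product of the diagonal coefficients is $2^{1-t}t^t$ up to squares. Let $\eps_p\in\{1,i\}$ satisfy $\eps_p^2=\leg{-1}p$. The classical evaluation of quadratic Gauss sums gives $p^{j\kappa}G_0=1$ for even $j$. For odd $j$ it gives
\[
p^{j\kappa}G_0=\leg{(-1)^\kappa t}p=\leg pt\quad(t\text{ odd}),\qquad
p^{j\kappa}G_0=\leg{2h}p\eps_p^{t-1}\quad(t\text{ even}).
\]

If $p=2$, then $t$ is odd, and the form splits over $\Z_2$ into copies of $y_1y_2$ and $y_1^2+y_1y_2+y_2^2$. These have normalized Gauss sums $2^{-j}$ and $(-2)^{-j}$, and discriminants $1$ and $-3$. The total discriminant is $(-1)^\kappa t$ modulo $8$, and so $2^{j\kappa}G_0=\leg2t^j$.

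Summing over $h$ now gives a Ramanujan sum, except when $t$ is even and $j$ is odd. In that case we use $\sum_h\leg hpe(-h\widetilde m/p^j)=\eps_pp^{j-1/2}\leg{-\widetilde m/p^{j-1}}p$.
\end{proof}

The lemma and the Chinese Remainder Theorem give
\begin{equation}\label{density}
c_t(a,b;n)=\frac1b\sum_{k\bmod tb}G\left(\frac k{tb}\right)e\left(-\frac{k(n-ta)}{tb}\right)
=t\cdot\frac{\#\{x\in\Lambda/tb\Lambda:\ Q(x)\equiv n-ta\pmod{tb}\}}{(tb)^{t-1}}.
\end{equation}
Thus $c_t(\,\cdot\,,b;n)$ is a probability distribution, and its nonzero values are at least $(tb)^{1-t}$. If $c_t(a,b;n)=0$, then $p_t(a,b;n)=0$ by \eqref{Han}. For $d\mid b$, the first expression in \eqref{density} yields
\begin{equation}\label{Fourier}
\left|\sum_{a\bmod b}c_t(a,b;n)e\left(\frac ad\right)\right|=d^{-\kappa}\,\one_{\gcd(d,t)=1}.
\end{equation}

For $t=4$ put $N:=8m+5$, $v:=\ord_p(N)$, and $i:=\lfloor\min(k,v)/2\rfloor$. Summing \eqref{Adef} gives
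\begin{equation}\label{delta4}
\delta_{p,k}(m)=1+\frac1p-\frac1{p^{i+1}}+
\begin{cases}0&\text{if }k\le v,\\ p^{-i-1}\leg{-N/p^v}p&\text{if }k>v=2i,\\ -p^{-i-2}&\text{if }k>v=2i+1.\end{cases}
\end{equation}
Together with the general bound $|A(p^j;m)|\le\varphi(p^j)p^{-j\kappa}$, this shows that
\begin{equation}\label{deltabound}
|\delta_{p,k}(m)-1|\le p^{-1}\quad(t=4),\qquad|\delta_{p,k}(m)-1|\le p^{1-\kappa}\quad(t\ge5).
\end{equation}

\subsection{Behavior near roots of unity}
Let $M$ be the random variable with $\PP(M=m)$ proportional to $a_t(m)e^{-sm}$. Put $\phi(\alpha):=\E\,e(\alpha M)$ and $K_t:=(2\pi)^\kappa t^{-t/2}$.

\begin{lemma}\label{theta}
Let $t$ be fixed and $\gcd(h,d)=1$. Then $\sum_ma_t(m)e^{-sm}\sim K_ts^{-\kappa}$, and the following are true.
\begin{enumerate}
\item If $d\le s^{-1/2}$ and $|\beta|\le s^{1/2}/d$, then $\phi(h/d+\beta)\ll d^{-\kappa}(1+|\beta|/s)^{-\kappa}$.
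\item If $d$ is fixed and $\beta=O(s)$, then $\phi(h/d+\beta)=G(h/d)(1-2\pi i\beta/s)^{-\kappa}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z:=s-2\pi i\beta$. Poisson summation on the cosets of $d\Lambda$ gives
\[
\sum_{x\in\Lambda}e\left(\frac{hQ(x)}d\right)e^{-zQ(x)}=K_tz^{-\kappa}e^{\frac{(t^2-1)z}{24}}\sum_{\eta\in\Lambda^*}G_\eta\exp\left(-\frac{2\pi^2|\eta|^2}{td^2z}\right).
\]
Here $\Lambda^*$ is the dual lattice, and $G_\eta$ is the average of $e((hQ(x)+\eta\cdot(x+\rho/t))/d)$ over $\Lambda/d\Lambda$. Expanding the square shows that
\[
|G_\eta|^2\le d^{1-t}\,\#\{y\in\Lambda/d\Lambda:\ ty\in d\Lambda^*\}\ll d^{-2\kappa}.
\]
In (1) we have $\re(1/(d^2z))\gg1$, so the sum over $\eta$ is $O(d^{-\kappa})$. In (2) this real part tends to infinity, so the sum is $G(h/d)+o(1)$. The case $d=1$, $\beta=0$ gives the first claim, and dividing by it gives (1) and (2).
\end{proof}

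\begin{lemma}\label{reduce}
Let $t$ be fixed. Uniformly in $a$ and $b$, we have
\[
\frac{p_t(a,b;n)}{p(n)}=(1+o(1))\,t\,\PP\big(M\equiv n-ta\pmod{tb}\big)+\epsilon_a,\qquad\text{where}\quad\sum_{a\bmod b}|\epsilon_a|\ll e^{-n^{1/7}}.
\]
\end{lemma}

\begin{proof}
By Meinardus' theorem \cite{Me}, $k_t(w)$ is asymptotic to a constant times $w^{-(t+3)/4}e^{\pi\sqrt{2tw/3}}$. For $0\le m\le n$ we have $\pi\sqrt{2(n-m)/3}\le\pi\sqrt{2n/3}-sm$, and the difference of the two sides is $o(1)$ if $m\le n^{2/3}$.

Thus for $m=n-tw\le n^{2/3}$, the count \eqref{Han} equals $(1+o(1))Y_n\PP(M=m)$, with $Y_n$ independent of $m$. The larger $m$ contribute $O(Y_ne^{-n^{1/7}})$ in total to either expression. Lemmas~\ref{Gauss} and \ref{theta} (2) give $\PP(M\equiv n\pmod t)\to\frac1t$. Summing over $w$ therefore shows that $Y_n\sim t\,p(n)$.
\end{proof}

For $b\le n$, the terms $\epsilon_a$ are negligible compared with every nonzero value of $c_t(a,b;n)$. We omit them from now on.

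\section{Proof of Theorem \ref{T2} (1), (3), and of Theorem \ref{T1} for $t=2$ and $t\ge6$}\label{S3}

If \eqref{main} holds up to $B$, then $\Delta_t(b;n)\to0$ for $b\le B$. So in this section it suffices to prove the necessity statements for $\Delta_t$.

\subsection{Fixed $t\ge4$}

\begin{lemma}\label{moment}
Let $t$ be fixed, and let $\theta\in\{1,2\}$ satisfy $\theta\kappa>2$. If $q$ is a positive integer with $qs\to0$, then
\[
\sum_{k\bmod q}\left|\phi\left(\frac kq\right)-G\left(\frac kq\right)\right|^\theta\to0.
\]
\end{lemma}

\begin{proof}
Fix $D$. The fractions $k/q$ with reduced denominator at most $D$ contribute $o(1)$, by Lemma~\ref{theta} (2). Over the other fractions, the sum of $|G|^\theta$ is at most $\sum_{d>D}d^{1-\theta\kappa}$.

To bound the sum of $|\phi|^\theta$ over them, use Dirichlet's approximation theorem to write $k/q=h/d+\beta$ as in Lemma~\ref{theta} (1). The terms with $\beta=0$ have $d>D$, and contribute $O(\sum_{d>D}d^{1-\theta\kappa})$. For a given $h/d$, the nonzero values of $\beta$ are $\frac1q$-spaced and satisfy $|\beta|\ge\frac1{qd}$. These terms therefore contribute
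\[
\ll\sum_{d\ge1}d^{1-\theta\kappa}\min(1,qds)^{\theta\kappa}=o(1),
\]
by dominated convergence. Now let $D\to\infty$.
\end{proof}

For fixed $t$ we have $\sigma_t(n)\asymp1/s$. Suppose that $bs\to0$, and take $q=tb$. For $t\ge6$, Lemma~\ref{moment} with $\theta=1$ and \eqref{density} give
\[
t\,\PP(M\equiv n-ta\pmod{tb})=c_t(a,b;n)+o(1/b).
\]
By \eqref{deltabound} we have $b\,c_t(a,b;n)\ge1/\zeta(\frac32)$, and so Lemma~\ref{reduce} yields \eqref{main}. (This case can also be deduced from the formula for $a_t(m)$ in \cite{LP,An}.) For $t\ge4$, Lemma~\ref{moment} with $\theta=2$, Parseval's identity, and the Cauchy--Schwarz inequality give $\Delta_t(b;n)\to0$.

Conversely, suppose that $bs\gg1$, and put $\alpha_j:=\frac jt+\frac1{tb}$. Lemmas~\ref{reduce}, \ref{theta} (2), and \ref{Gauss} give
\[
\left|\sum_a\frac{p_t(a,b;n)}{p(n)}e\left(\frac ab\right)\right|
=\left|\sum_{j\bmod t}e(n\alpha_j)\phi(-\alpha_j)\right|+o(1)
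=\left|1+\frac{2\pi i}{tbs}\right|^{-\kappa}+o(1)\gg1.
\]
Comparing with \eqref{Fourier} for $d=b$, we get $\Delta_t(b;n)\gg1$.

\subsection{A bound of Tyler and a local limit theorem}
For growing $t$ we need the following minor arc estimate.

\begin{prop}[{Tyler \cite[Proposition 3.1]{Ty}}]\label{Tyler}
Let $f_t(\tau):=\eta(t\tau)^t/\eta(\tau)$, where $\eta$ is Dedekind's function. If $\min(t,1/y)\ge1000$, then
\[
\int_{\frac y3\le|x|\le\frac12}\left|\frac{f_t(x+iy)}{f_t(iy)}\right|dx<y\,e^{-\frac1{70}\min(t,1/y)}.
\]
\end{prop}

Put $u:=ts$, and let $W$ be the random variable with $\PP(W=w)$ proportional to $k_t(w)e^{-uw}$. We write $\mu_Y$ and $\sigma_Y^2$ for the mean and variance of a random variable $Y$. Let $T:=\min(t,1/s)$ and $v:=1-e^{-u}$.

\begin{lemma}\label{LLT}
Suppose that $t\to\infty$. Then $\sigma_M^2\asymp T/s^2$ and $\sigma_W^2\asymp te^{-u}/v^3$. Let $Y=M$, or let $Y=W$ and assume that $\sigma_W\to\infty$. Uniformly for $k\in\Z$, with $x:=(k-\mu_Y)/\sigma_Y$, we have
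\[
\sqrt{2\pi}\,\sigma_Y\PP(Y=k)=e^{-x^2/2}+o(1)\qquad\text{and}\qquad\sigma_Y\PP(Y=k)\ll e^{-|x|}.
\]
\end{lemma}

\begin{proof}
The proof uses only that $t\to\infty$ and $s\to0$. Let
\[
\LL(z):=\log P(e^{-z})=\sum_{k\ge1}\sigma_{-1}(k)e^{-kz},\qquad K(z):=\LL(z)-t\LL(tz),
\]
where $\sigma_{-1}(k):=\sum_{d\mid k}1/d$. Then $\log\E e^{zM}=K(s-z)-K(s)$ and $\log\E e^{zW}=t\LL(u-z)-t\LL(u)$.

We first consider $M$. We have $z^3K''(z)=\Psi(tz)-\Psi(z)$, where $\Psi(z):=\frac{\pi^2}3-z^3\LL''(z)$. With $z':=4\pi^2/z$, the transformation law of $\eta$ reads
\begin{equation}\label{eta}
\LL(z)=\frac{\pi^2}{6z}+\frac12\log\frac z{2\pi}-\frac z{24}+\LL(z').
\end{equation}
It follows that
\[
\Psi(z)=\frac{\pi^2}3-z^3\sum_{k\ge1}\sigma_{-1}(k)k^2e^{-kz}
=\frac z2-z\sum_{k\ge1}\sigma_{-1}(k)\left(k^2z'^2-2kz'\right)e^{-kz'}.
\]
Consider the sector $|\im z|\le\frac13\re z$. If $\re z\ge2\pi$, then the first series gives $|\Psi(z)-\frac{\pi^2}3|\le0.6$. If $\re z\le2\pi$, then $\re z'\ge1.8\pi$, and the second series gives $|\Psi(z)/z-\frac12|\le0.2$. In this sector we also have $\cos(2\arg z)\ge0.8$ and $\cos(3\arg z)\ge0.5$. Distinguishing whether or not $\re(tz)\le2\pi$, we conclude that
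\[
\re K''(z)\asymp|K''(z)|\asymp T/s^2
\]
for $z$ in the sector with $|z|\asymp s$.

This gives the size of $\sigma_M$. It also gives $|\E e^{i\theta M}|\le e^{-c\sigma_M^2\theta^2}$ for $|\theta|\le s/3$, with $c>0$ absolute. By Cauchy's estimate, $K'''(z)\ll T/s^3=o(\sigma_M^3)$ for $|z-s|\le s/8$. Therefore, for $Y=M$,
\begin{equation}\label{mgf}
\E e^{z(Y-\mu_Y)/\sigma_Y}\to e^{z^2/2}\qquad\text{for each }z\in\mathbb C.
\end{equation}
By Proposition~\ref{Tyler} with $y=s/2\pi$, the integral of $|\E e^{i\theta M}|$ over $s/3\le|\theta|\le\pi$ is at most $se^{-T/70}=o(1/\sigma_M)$. Fourier inversion and dominated convergence now give the first formula for $M$.

We next consider $W$. Put $T':=te^{-u}/v$. The series for $\LL$ gives $\sigma_W^2\asymp T'/v^2$, and $t\LL'''(z)\ll T'/v^3$ for $|z-u|\le v/2$. If $\sigma_W\to\infty$, then $T'\to\infty$ and $T'\gg1/v$, as one sees by treating $u\le1$ and $u\ge1$ separately. Hence \eqref{mgf} holds for $Y=W$. Moreover, for $|\theta|\le\pi$ we have
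\[
-\log\left|\E e^{i\theta W}\right|\ge t\sum_{k\ge1}e^{-ku}(1-\cos k\theta)
=\frac{T'(1+e^{-u})(1-\cos\theta)}{v^2+2e^{-u}(1-\cos\theta)}\gg T'\min\left(1,\frac{\theta^2}{v^2}\right).
\]
Since $\sigma_W\ll T'^{3/2}$, the range $|\theta|\ge v$ contributes $o(1/\sigma_W)$ to the inversion integral. The first formula follows as before.

Finally, replace $s$ by $s\mp1/\sigma_M$ (respectively, $u$ by $u\mp1/\sigma_W$). By \eqref{mgf}, this multiplies $\PP(Y=k)$ by $e^{\pm x-1/2+o(1)}$. The new probability is $O(1/\sigma_Y)$, by the first formula for the new parameter. This proves the second formula.
\end{proof}

\subsection{Growing $t$}
Let $t\to\infty$. We use the conditioning device of Fristedt \cite{Fr}. By \eqref{Han}, the number of partitions of $n$ with exactly $w$ $t$-hooks is proportional to
\[
f(w):=2\pi\sigma_W\sigma_M\,\PP(W=w)\,\PP(M=n-tw).
\]
By \eqref{eta} we have
\begin{equation}\label{means}
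\mu_M+t\mu_W=-\LL'(s)=n+O(1/s)=n+o(\sigma_M).
\end{equation}
Define $\sigma$ by $\sigma^{-2}:=\sigma_W^{-2}+t^2\sigma_M^{-2}$. Lemma~\ref{LLT} gives $\sigma^2\asymp t/u^2$ for $u\le1$, and $\sigma^2\asymp te^{-u}$ for $u\ge1$. In both cases $\sigma\asymp\sigma_t(n)$.

Suppose first that $\sigma\to\infty$. Then $\sigma_W\to\infty$ as well. With $x:=(w-\mu_W)/\sigma$, Lemma~\ref{LLT} and \eqref{means} give, uniformly in $w$,
\[
f(w)=e^{-x^2/2}+o(1),\qquad f(w)\ll e^{-|x|}.
\]
If $b=o(\sigma)$, then comparison with a Riemann sum gives $\sum_{w\equiv a\pmod b}f(w)\sim\sqrt{2\pi}\,\sigma/b$, uniformly in $a$. Hence $p_t(a,b;n)\sim p(n)/b$. This is \eqref{main}, because $b\,c_t(a,b;n)\to1$ by \eqref{deltabound}.

If instead $b\gg\sigma$, then the average of $e(\#\mathcal H_t(\lambda)/b)$ over $\lambda\vdash n$ has absolute value $e^{-2\pi^2\sigma^2/b^2}+o(1)\gg1$. Since $b^{-\kappa}\to0$, \eqref{Fourier} gives $\Delta_t(b;n)\gg1$.

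It remains to show that $\Delta_t(b;n)\gg1$ for every $b\ge2$ when $\sigma=O(1)$. In this case $u\to\infty$, and we may assume that $te^{-u}\to\mu_0<\infty$. As $\log\E e^{i\theta W}=te^{-u}(e^{i\theta}-1)+o(1)$, the variable $W$ tends to the Poisson law with mean $\mu_0$. Furthermore,
\[
t\mu_W\ll t^2e^{-u}\ll t^{3/2}e^{-u/2}=s^{-3/2}u^{3/2}e^{-u/2}=o(\sigma_M).
\]
If $\mu_0>0$, this also gives $t=o(\sigma_M)$. By \eqref{means} and Lemma~\ref{LLT}, the factor $\sqrt{2\pi}\sigma_M\PP(M=n-tw)$ is bounded, and it tends to $1$ for each $w$ in the support of the Poisson law. Thus $\#\mathcal H_t(\lambda)$ has the same Poisson limit (for $w=0$, compare \cite[Proposition 2]{PS}). The average of $e(\#\mathcal H_t(\lambda)/b)$ then has absolute value at least $e^{-2\mu_0}-o(1)$, and \eqref{Fourier} applies again.

\subsection{The case $t=2$}
Here $M=2x^2+x$, where $x\in\Z$ has probability proportional to $e^{-s(4x+1)^2/8}$. If $b\sqrt s\to0$, then Poisson summation shows that $x$ lies in each class modulo $2b$ with probability $(1+o(1))/2b$. Now \eqref{density} and Lemma~\ref{reduce} give \eqref{main}.

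Conversely, let $b\gg n^{1/4}$ be prime. Since $8M+1=(4x+1)^2$, the quantity $\cos(2\pi(4x+1)/b)$ is a function of $M$ modulo $b$, and hence of $a$. By \eqref{density}, its mean under $c_2(\,\cdot\,,b;n)$ is zero. Conditioned on $x\equiv n\pmod2$, the variable $(4x+1)\sqrt s/2$ is asymptotically standard normal. So the mean under $p_2(\,\cdot\,,b;n)/p(n)$ is $e^{-8\pi^2/(b^2s)}+o(1)\gg1$. Thus $\Delta_2(b;n)\gg1$. For Theorem~\ref{T1}, take a prime $b\in(B/2,B]$. \qed

\section{Proof of Theorem \ref{T1} for $t\in\{4,5\}$}\label{S4}

\subsection{Exact formulas for $4$-cores and $5$-cores}
Let $\delta_p:=\lim_{k\to\infty}\delta_{p,k}$, and put
\[
\SSS(m):=\prod_{p\nmid t}\delta_p(m),\qquad\SSS_b(m):=\prod_{p^k\|b,\ p\nmid t}\delta_{p,k}(m).
\]
The first product is taken in increasing order of $p$. For $t\in\{4,5\}$ we have
\begin{equation}\label{exact}
a_t(m)=\frac{K_t}{\Gamma(\kappa)}\,\widetilde m^{\kappa-1}\SSS(m).
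\end{equation}

For $t=5$ this is the formula $a_5(m)=(m+1)\sum_{d\mid m+1}\leg d5d^{-1}$ of \cite{GKS}. Indeed, we have $\delta_p(m)=(1-\leg p5p^{-2})\sum_{p^i\mid m+1}\leg p5^ip^{-i}$ and $L(2,\leg\cdot5)=K_5$.

For $t=4$ put $N:=8m+5$. In suitable orthonormal coordinates, $4\Lambda+\rho$ consists of the vectors $(2,1,0)+4y$, where $y\in\Z^3$ has even sum. Sorting by order and signs shows that $24a_4(m)$ is the number of representations of $N$ as a sum of three squares (compare \cite{OS}). The class number formulas of Gauss and Dirichlet then give
\begin{equation}\label{classno}
a_4(m)=\frac{\sqrt N}\pi\sum_{f^2\mid N}\frac1fL\left(1,\leg{-4N/f^2}\cdot\right).
\end{equation}
By \eqref{delta4}, the Euler factor of this sum at an odd prime $p$ is $\delta_p(m)/(1-p^{-2})$. This proves \eqref{exact}.

Let $\gamma(x):=x^{\kappa-1}e^{-x}/\Gamma(\kappa)$. By \eqref{exact} and Lemma~\ref{theta}, we have uniformly in $m\geq 0$
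\begin{equation}\label{local}
\PP(M=m)=(1+o(1))\,s\,\gamma(s\widetilde m)\,\SSS(m).
\end{equation}

\subsection{Short averages of the singular series}
We may assume that $\eps<\frac12$. Let $y:=\exp((\log n)^{(1+\eps)/2})$. Under the hypothesis of Theorem~\ref{T1} (3), we take $y:=(\log n)^{17}$ instead.

\begin{prop}\label{short}
Suppose that $t=4$ and $H\ge y^5$, or that $t=5$ and $H/\sqrt{\log\log n}\to\infty$. Uniformly for $m\ge0$ and $b\ge1$ with $m+tbH\le n$, we have
\[
\frac1H\sum_{0\le j<H}\SSS(m+tbj)\sim\SSS_b(m).
\]
\end{prop}

\begin{proof}
We write $\langle\cdot\rangle$ for the average over $0\le j<H$. For $p\nmid t$ and $k:=\ord_p(b)\geq 0$, put
\begin{equation}\label{gp}
g_p(j):=\frac{\delta_p(m+tbj)}{\delta_{p,k}(m)}=1+\frac1{\delta_{p,k}(m)}\sum_{i>k}A(p^i;m+tbj),\qquad\mathcal G_z:=\prod_{p\le z,\ p\nmid t}g_p.
\end{equation}
We must show that $\langle\mathcal G_\infty\rangle\to1$. By \eqref{deltabound} we have $\mathcal G_z\ll\log^2z$.

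By Lemma~\ref{Gauss}, the $i$-th term of the sum in \eqref{gp} has period $p^i$ in $j$, has mean zero, and is at most $p^{-i/2}$ in size. Truncating the sums and using the Chinese Remainder Theorem, we get $\langle\mathcal G_z\rangle\to1$ for each fixed $z$. It is therefore enough to show that
\begin{equation}\label{goal}
\lim_{z\to\infty}\limsup_{n\to\infty}\,\langle|\mathcal G_\infty-\mathcal G_z|\rangle=0.
\end{equation}

\emph{The case $t=5$.} Put $N_j:=m+5bj+1$. If $p\mid b$, then $g_p=1+O(p^{-2})$. Otherwise $g_p(j)=1+\leg p5p^{-1}\one_{p\mid N_j}+O(p^{-2})$. Let $D_\pm$ be the product of the primes $p>z$ with $p\nmid b$ and $\leg p5=\pm1$ that divide some $N_j$. Then
\[
\left|\frac{\mathcal G_\infty(j)}{\mathcal G_z(j)}-1\right|\ll\frac1z+\sum_\pm\ \sum_{1<d\mid\gcd(D_\pm,N_j)}\frac1d.
\]
Each $d\mid D_\pm$ divides at most $H/d+1$ of the $N_j$. So the average of the right side is
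\[
\ll\frac1z+\frac1H\sum_\pm\prod_{p\mid D_\pm}\left(1+\frac1p\right).
\]
Since $D_\pm\le(n+1)^H$, the primes exceeding $H\log n$ contribute a bounded factor to each product. By Mertens' theorem for progressions, the other primes contribute $O(\sqrt{\log(H\log n)})=o(H)$. This proves \eqref{goal}.

\emph{The case $t=4$.} Write $g_p=1+u_p+O(p^{-3/2})$, where $u_p$ collects the terms of \eqref{gp} with $i\le2$. Then $u_p\ll1/p$ by \eqref{Adef}, and $u_p$ has period $p^2$ and mean zero. Hence $\langle u_pu_{p'}\rangle\ll pp'/H$ for $p\ne p'$. For $z<z'\le\min(2z,y)$, the bounded sum $U:=\sum_{z<p\le z'}u_p$ therefore satisfies
\[
\langle U^2\rangle\ll\frac1z+\frac{z^4}H\ll\frac1z.
\]
We also have $\mathcal G_{z'}/\mathcal G_z-1\ll|U|+z^{-1/2}$. Summing over dyadic ranges, we obtain
\begin{equation}\label{dyadic}
\langle|\mathcal G_y-\mathcal G_z|\rangle\ll z^{-1/2}\log^2z.
\end{equation}
In particular $\langle\mathcal G_y\rangle\ll1$.

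For the primes beyond $y$ we use the familiar approximation of $L(1,\chi)$ by a short Euler product (compare \cite{GS}). Put $N_j:=8(m+4bj)+5$, and let $\chi_j$ be the primitive character inducing $\leg{-4N_j}\cdot$. Its conductor is at most $40n$. Only $O(\log n)$ primes divide $bN_j$, so
\begin{equation}\label{tail}
\log\frac{\mathcal G_\infty(j)}{\mathcal G_y(j)}=\sum_{p>y}\frac{\chi_j(p)}p+o(1).
\end{equation}
Under the hypothesis of Theorem~\ref{T1} (3), the explicit formula gives $\sum_{p\le x}\chi_j(p)\log p\ll x^{7/8}\log^2(nx)$. The sum in \eqref{tail} is then $O(y^{-1/8}\log^2n)=o(1)$, and \eqref{goal} follows.

Without that hypothesis we use Montgomery's zero density estimate \cite[Theorem 12.2]{Mo}. It implies that the $L$-functions of the primitive characters of conductor at most $Z$ have altogether $O(Z^{9\vartheta}\log^{14}Z)$ zeros with real part at least $1-\vartheta\ge\frac12$ and height at most $Z$. Take $Z=40n$ and $\vartheta=(\log n)^{-1/2}$, and call a character \emph{exceptional} if it has such a zero. There are $O(e^{10\sqrt{\log n}})$ exceptional characters.

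If $\chi_j$ is not exceptional, then the explicit formula gives
\[
\sum_{p\le x}\chi_j(p)\log p\ll\left(x^{1-\vartheta}+\frac xn\right)\log^2(nx).
\]
We use this for $x\le\exp(n^{1/4})$, and the Siegel--Walfisz theorem for larger $x$. Since $y^\vartheta=\exp((\log n)^{\eps/2})$, partial summation shows that \eqref{tail} is $o(1)$.

If $\chi_j$ equals a given character, then $N_j$ is a fixed squarefree number $d$ times a square. So $j$ avoids $\frac{p-1}2$ classes modulo each prime $p\nmid2bd$. By the large sieve, there are $O(\sqrt H\log H)$ such $j<H$. For all $j$, both $\mathcal G_y(j)$ and $\mathcal G_\infty(j)$ are $O(\log^3n)$, by \eqref{deltabound}, \eqref{classno}, and the bound $L(1,\chi)\ll\log n$. As $H\ge y^5$, the exceptional characters contribute $o(1)$ to $\langle|\mathcal G_\infty-\mathcal G_y|\rangle$. With \eqref{dyadic}, this proves \eqref{goal}.
\end{proof}

\subsection{Sufficiency}
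In each of the ranges claimed in Theorem~\ref{T1}, we can choose $H$ as in Proposition~\ref{short} with $BHs\to0$. Cut the progression $m\equiv n-ta\pmod{tb}$ into blocks of $H$ consecutive terms. The terms with $m>n/2$ are negligible. By \eqref{local} and Proposition~\ref{short}, the quantity
\[
\frac{tb\,\PP(M\equiv n-ta\pmod{tb})}{\SSS_b(n-ta)}
\]
lies, up to $o(1)$, between lower and upper Riemann sums of mesh $tbHs$ for $\int_0^\infty\gamma(x)\,dx=1$. Since $\gamma$ is bounded and unimodal, it tends to $1$. Lemma~\ref{reduce} now gives \eqref{main}.

\subsection{Necessity}
Put $L_4:=\log\log n$ and $L_5:=\sqrt{\log\log n}$. Suppose that \eqref{main} holds up to $B$, and that $BsL_t\gg1$. Take a prime $b\in(B/2,B]$, and put $q:=tb$. Theorem~\ref{T2} (1) gives $qs\to0$. By \eqref{deltabound} and Lemma~\ref{reduce}, we have
\begin{equation}\label{assume}
q\,\PP(M\equiv m\pmod q)=1+o(1)\qquad\text{uniformly for }m\equiv n\pmod t.
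\end{equation}
We contradict this by averaging over integers $m$ at which $\SSS(m)$ tends to be large.

Let $b_0$ be the product of the primes $p\le\frac1{10}\log n$ that are odd (if $t=4$) or that are $\pm1$ modulo $5$ (if $t=5$). Then $b_0\le n^{1/9}$ for large $n$. Define
\[
V(m):=\prod_{p\mid b_0}\left(1+p^{t-3}A(p;m)\right).
\]
Its factors are $1+\leg{-8m-5}p$ for $t=4$, and $p\one_{p\mid m+1}$ for $t=5$. So $V$ is nonnegative and has mean $1$. Lemma~\ref{Gauss} and orthogonality give
\[
\frac1{b_0}\sum_{m\bmod b_0}V(m)\SSS_{b_0}(m+qj)=\prod_{p\mid b_0}\left(1+\frac{R_p(j)}{p^2}\right)=:\mathfrak T(j).
\]

Fix an integer $K\ge2$, and let $J:=\{j\in\Z:1/K\le1+qsj\le K\}$. The left side of \eqref{assume} is at least $q\sum_{j\in J}\PP(M=m+qj)$. We average this with weight $V(m)$ over the $m\equiv n\pmod t$ in $[1/s,\,1/s+tb_0\lfloor n^{1/5}\rfloor)$. By \eqref{local} and Proposition~\ref{short}, applied with the modulus $b_0$ and $H=\lfloor n^{1/5}\rfloor$, we get
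\[
qs\sum_{j\in J}\gamma(1+qsj)\,\mathfrak T(j)\le1+o(1).
\]

By Mertens' theorem, the term $j=0$ is $\gg qsL_t$. So it exceeds some $c>0$ that is independent of $K$. For the other terms we use
\[
\mathfrak T(j)\ge\left(1-\frac1K\right)\prod_{p\mid b_0,\ p\le K}\left(1+\frac{R_p(j)}{p^2}\right).
\]
The last product has bounded period and mean $1$. Letting $n\to\infty$, we obtain $c+(1-\frac1K)\int_{1/K}^K\gamma(x)\,dx\le1$. This is false for large $K$. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2} for $t=3$, and of Corollary \ref{C}}\label{S5}

Let $\chi:=\leg\cdot3$, $\kappa_0:=L(1,\chi)=\pi/\sqrt{27}$, and $F(x):=x_1^2+x_1x_2+x_2^2$. For $N\ge1$ put
\[
r(N):=\sum_{d\mid N}\chi(d)=\tfrac16\#\{x\in\Z^2:F(x)=N\}.
\]
Then $a_3(m)=r(3m+1)$ (see \cite{GO}). We use $N=3m+1$ as the variable, also in $\delta_{p,k}$ and $\delta_p:=\lim_k\delta_{p,k}$.

Let $\varrho(\nu;q)$ be the proportion of $x\in(\Z/q\Z)^2$ with $F(x)\equiv\nu$. It is multiplicative in $q$. By Hensel's lemma, $\varrho(\nu;3^k)=2/3^k$ for $\nu\equiv1\pmod3$ and $k\ge1$. For $p\ne3$, Lemma~\ref{Gauss} gives
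\begin{equation}\label{delta3}
p^k\varrho(N;p^k)=\delta_{p,k}(N)=\sum_{i=0}^k\frac{\chi(p)^iR_{p^i}(N)}{p^i},\qquad
\delta_p(N)=\left(1-\frac{\chi(p)}p\right)\sum_{i\ge0}\chi(p)^i\one_{p^i\mid N}.
\end{equation}
If $\chi(p)=1$, then $1-\frac1p\le\delta_{p,k}\le k+1$. If $\chi(p)=-1$ and $v:=\ord_p(N)$, then
\begin{equation}\label{inert}
\delta_{p,k}(N)=\begin{cases}\left(1+\frac1p\right)\one_{2\mid v}&\text{if }v<k,\\ 1&\text{if $v\ge k$ and $k$ is even},\\ \frac1p&\text{if $v\ge k$ and $k$ is odd}.\end{cases}
\end{equation}

Put $X:=3/s$ and $\nu_0:=3n+1$. Let $\mu$ be the probability measure on the integers $N\equiv\nu_0\pmod9$ with $\mu(N)=r(N)e^{-N/X}/Z$, where $Z$ is the normalizing constant. The class $a$ modulo $b$ corresponds to the class $\nu=\nu_0-9a$ modulo $9b$. By Lemma~\ref{reduce}, our task is to compare $\mu(N\equiv\nu\pmod{9b})$ with
\[
c(\nu):=c_3(a,b;n)=\tfrac92\,\varrho(\nu;9b).
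\]

\subsection{The function $r$ in arithmetic progressions}
The next lemma is the analogue of the classical estimate of Selberg and Hooley for the divisor function (see \cite{Ho}). We include a proof because we need all residue classes.

\begin{lemma}\label{AP}
Uniformly in $x\ge1$, $q\geq 1$, and $\nu$, we have
\[
\sum_{\substack{N\le x\\ N\equiv\nu\pmod q}}r(N)=\kappa_0\varrho(\nu;q)x+O_\eps\left(x^{\frac13+\eps}\right).
\]
\end{lemma}

\begin{proof}
Since $r(N)\ll N^\eps$ and $\varrho(\nu;q)\ll q^{\eps-1}$, we may assume that $q\le\frac12x^{2/3}$. For $\eta\in\Z^2$, let
\[
T(\eta):=\frac1{q^2}\sum_{\substack{y\bmod q\\ F(y)\equiv\nu}}e\left(\frac{\eta\cdot y}q\right)
=\frac1q\sum_{\substack{d\mid q\\ \frac qd\mid\eta}}\ \sum_{\substack{h\bmod d\\ \gcd(h,d)=1}}e\left(-\frac{h\nu}d\right)g\left(h,d;\frac{d\eta}q\right),
\]
where $g(h,d;\eta):=d^{-2}\sum_{y\bmod d}e((hF(y)+\eta\cdot y)/d)$.

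Put $F^*(\eta):=\eta_1^2-\eta_1\eta_2+\eta_2^2$. If $3\nmid d$, then completing the square gives $g(h,d;\eta)=\chi(d)d^{-1}e(-\overline{3h}F^*(\eta)/d)$. If $3\mid d$, then translation by $\frac d3(1,1)$ shows that $g(h,d;\eta)=0$ unless $3\mid\eta_1+\eta_2$. In that case, completing the square gives
\[
g(h,d;\eta)=\frac{e(h/3)-e(-h/3)}d\,e\left(-\frac{\overline h\,(F^*(\eta)/3)}d\right).
\]
Thus the sum over $h$ is $d^{-1}$ times one Kloosterman sum, or a difference of two. By Weil's bound, it is $O(d^{\eps-1/2}\gcd(d,F^*(d\eta/q))^{1/2})$. It follows that for all $Y>0$,
\begin{equation}\label{Tsum}
\sum_{0<|\eta|\le qY}|T(\eta)|\ll q^{\frac12+\eps}\,Y^2(1+Y)^\eps.
\end{equation}

Put $D:=qx^{-1/6}$. Convolve the indicator functions of the ellipses $\sqrt F\le\sqrt x\pm D$ with a smooth bump of mass $1$ that is scaled to be supported in $\sqrt F\le D$. The resulting functions $f_\pm$ majorize and minorize the indicator of $F\le x$, and
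\[
\widehat f_\pm(\zeta)\ll x^{\frac14}|\zeta|^{-\frac32}(1+D|\zeta|)^{-2}.
\]
By Poisson summation, the sum of $f_\pm(y)$ over $F(y)\equiv\nu\pmod q$ equals $\sum_\eta T(\eta)\widehat f_\pm(\eta/q)$. The term $\eta=0$ is $6\kappa_0\varrho(\nu;q)x+O(x^{1/3+\eps})$. By \eqref{Tsum}, the other terms contribute $O(x^{1/4+\eps}q^{1/2}D^{-1/2})=O(x^{1/3+\eps})$.
\end{proof}

By partial summation we obtain, for $Y\ge1$,
\begin{equation}\label{APs}
\sum_{N\equiv\nu\pmod q}r(N)e^{-N/Y}=\kappa_0\varrho(\nu;q)Y+O\left(Y^{\frac13+\eps}\right).
\end{equation}
In particular, $Z\sim\frac29\kappa_0X$.

\subsection{Proof of Theorem \ref{T1} for $t=3$}
Suppose that $c(\nu)\ne0$. Let $f$ be the product of those primes $p\mid b$ for which the last case of \eqref{inert} occurs, with $N=\nu$ and $p^k\|b$. If $N\equiv\nu\pmod{9b}$ and $r(N)\ne0$, then $p^{k+1}\mid N$ for each such $p$. Writing $N=f^2N'$, we find that
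\begin{equation}\label{rescale}
\sum_{N\equiv\nu\pmod{9b}}r(N)e^{-N/X}=\sum_{N'\equiv\nu'\pmod{q'}}r(N')e^{-N'/X'},\qquad q':=\frac{9b}f,\quad X':=\frac X{f^2},
\end{equation}
for a suitable class $\nu'$. By \eqref{inert} we have $\varrho(\nu';q')X'=\varrho(\nu;9b)X$ and $q'\varrho(\nu';q')\ge\varphi(q')/q'$.

If $b=o(\sqrt X)$, then $X'\to\infty$ and $q'\le\sqrt{X'}$. So \eqref{APs} evaluates \eqref{rescale} with relative error $O(X'^{-1/7})$. This proves \eqref{main}.

Conversely, suppose that $B\gg\sqrt X$. For $\nu'\in\{1,4,7\}$, consider the function
\[
Y\longmapsto\frac9{2\kappa_0Y}\sum_{N'\equiv\nu'\pmod9}r(N')e^{-N'/Y}.
\]
It is real analytic for $Y>0$, and it tends to $0$ as $Y\to0$. So there are arbitrarily large $Y_0$ at which none of these three functions equals $1$. For such a $Y_0$ that is large enough, we can choose primes $b\equiv2\pmod3$ with $b\le B$ and $X/b^2\to Y_0$. The class with $b\mid\nu$ has $c(\nu)=b^{-2}$ and $f=b$. By \eqref{rescale}, the formula \eqref{main} fails for it. \qed

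\begin{remark}
For classes with $\gcd(3n-9a+1,b)=1$ we have $f=1$, and the same proof gives \eqref{main} for $b\le n^{1/3-\eps}$.
\end{remark}

\subsection{A correlation estimate}
In this subsection we assume that $b\le n$. Put $\ell:=\log\log n$, and let $\mathcal P$ be the set of primes $p\equiv1\pmod3$ with $p\nmid b$ and $(\log n)^5<p\le X^{1/\ell}$. Then $\sum_{p\in\mathcal P}2/p=\ell+O(\log\ell)$.

We need a weight that essentially equals $1/(b\,c(N))$. Call a prime $p$ \emph{special} if $p\mid b$, $\chi(p)=-1$, and $p>\log\ell$. For $p\ne3$ and $k:=\ord_p(b)$, let $w_p(N):=0$ if $\delta_{p,k}(N)=0$, or if $p$ is special and divides $N$. Otherwise let $w_p(N):=1/\delta_{p,k}(N)$. Put $w:=\prod_{p\neq 3}w_p$. By \eqref{inert},
\begin{equation}\label{wbound}
w(N)\le\prod_p\|w_p\|_\infty\le\frac b{\varphi(b)}\prod_{p\le\log\ell}p\ll\ell^3.
\end{equation}

\begin{lemma}\label{corr}
Let $j\ge1$ and $h:=9bj$, and suppose that $h,x\le X\log^2n$. Let $d_1$ and $d_2$ be squarefree products of a bounded number of primes of $\mathcal P$ that do not divide $j$. Then
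\[
\sum_{\substack{N\le x,\ N\equiv\nu_0\pmod9\\ d_1\mid N,\ d_2\mid N+h}}w(N)r(N)r(N+h)=\frac{4\kappa_0^2}9\,C\,\mathfrak G(j)\,g(d_1,d_2)\,x+O\left(X^{\frac56+\eps}\right).
\]
Here the constant $C=1+o(1)$ and the function $\mathfrak G$ depend only on $b$ and $n$. For $J\geq 1$ we have $\sum_{j\le J}\mathfrak G(j)=J+O(\sqrt J)$, and
\[
g(d_1,d_2):=\one_{\gcd(d_1,d_2)=1}\prod_{p\mid d_1d_2}\frac{2p-1}{p(p+1)}.
\]
\end{lemma}

\begin{proof}
We open one factor $r$ as a divisor sum, as in classical work on the additive divisor problem (compare \cite{Es}). Put $\psi(N):=w(N)\one_{d_1\mid N}\one_{d_2\mid N+h}$, and factor it as $\prod_{p\ne3}\psi_p(N)$. Since $w(N)$ depends only on $\gcd(N,b)$, the function $\psi$ is a linear combination of indicators of residue classes. The moduli are prime to $3$, and the absolute values of the coefficients sum to $O(X^\eps)$.

As $N+h\equiv1\pmod3$, we have
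\[
r(N+h)=2\sum_{d\mid N+h,\ d^2<N+h}\chi(d),
\]
up to an error $O(1)$ when $N+h$ is a square. We insert this and apply Lemma~\ref{AP} for each $d$. The sum in the lemma becomes
\begin{equation}\label{opened}
\frac{4\kappa_0}9\int_0^x\sum_{d^2<y+h}\chi(d)\beta(d)\,dy+O\left(X^{\frac56+\eps}\right),
\end{equation}
where
\[
\beta(d):=\prod_{p\ne3}\beta_p(\ord_p(d)),\qquad\beta_p(i):=\int_{\Z_p}\psi_p(N)\delta_p(N)\one_{p^i\mid N+h}\,dN.
\]

Write $\sum_d\chi(d)\beta(d)d^{-z}=L(1+z,\chi)U(z)$. If $p\nmid hd_1d_2$, then $\beta_p(0)=1$ and $\beta_p(i)=p^{-i}(1-\chi(p)/p)$ for $i\ge1$. So the Euler factor of $U$ at such $p$ is $1-p^{-2-z}$. For the other primes we have $\beta_p(i)\le\|\psi_p\|_\infty(i+1)p^{-i}$. Hence the Dirichlet series $U$ converges absolutely at $z=-\frac12$, with absolute sum $O(X^\eps)$. It follows that
\[
\sum_{d<Y}\chi(d)\beta(d)=\kappa_0U(0)+O\left(X^\eps Y^{-\frac12}\right).
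\]
Thus \eqref{opened} equals $\frac49\kappa_0^2U(0)x+O(X^{5/6+\eps})$. By \eqref{delta3},
\[
U(0)=\prod_{p\ne3}I_p,\qquad I_p:=\int_{\Z_p}\psi_p(N)\delta_p(N)\delta_p(N+h)\,dN.
\]

We now evaluate the $I_p$. For special $p$ we have $I_p=1-p^{-2}$. We let $C$ be the product of these factors.

Next suppose that $p$ is not special and that $p\nmid d_1d_2$. Let $k:=\ord_p(b)\ge0$. Where $p^k\nmid N$, we have $\delta_p(N)=\delta_p(N+h)=\delta_{p,k}(N)$. This region contributes $1-\varrho(0;p^k)$. On $p^k\Z_p$ we have $\delta_p=\delta_{p,k}(0)+\sum_{i>k}\chi(p)^ip^{-i}R_{p^i}$, and these Ramanujan sums are supported on $p^k\Z_p$. Orthogonality and the identity $R_{p^{k+i}}(h)=p^kR_{p^i}(j)$ for $i\geq 1$ give
\[
I_p=1+\theta_p\sum_{i\ge1}\frac{R_{p^i}(j)}{p^{2i}},\qquad\theta_p:=\frac1{p^k\delta_{p,k}(0)}\in(0,1].
\]

Finally, suppose that $p\mid d_1d_2$, so that $p\nmid h$. The factor just computed would be $1-p^{-2}$. It is replaced by $0$ if $p$ divides both $d_1$ and $d_2$, and otherwise by $(1-\frac1p)\varrho(0;p)=(1-\frac1p)\frac{2p-1}{p^2}$. This accounts for $g(d_1,d_2)$.

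Put $\theta_p:=0$ for $p=3$ and for special $p$. We obtain the stated formula with
\[
\mathfrak G(j):=\sum_{d\ge1}\frac{R_d(j)}{d^2}\prod_{p\mid d}\theta_p.
\]
The average of $\mathfrak G$ follows from the bound $\sum_{j\le J}R_d(j)\ll d^\eps\min(d,J)$ for $d>1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2} (2)}
We may assume that $\xi\to\xi_0\in[-\infty,\infty]$. Note that $H:=X/b\asymp2^{\ell-\xi\sqrt\ell}$.

By \eqref{density} and Parseval's identity, $b\sum_\nu c(\nu)^2\le\prod_{p\mid b}(1+\frac1p)\ll\log\log3b$. By Cauchy--Schwarz, the classes modulo $9b$ that meet a finite set $\mathcal A$ therefore have total $c$-mass
\begin{equation}\label{mass}
\ll\left(\frac{|\mathcal A|\log\log3b}b\right)^{\frac12}.
\end{equation}
If $b>n$, then taking $\mathcal A=\{N\le X\ell\}$ shows that $\Delta_3(b;n)\to1$, as claimed. So we assume that $b\le n$.

\smallskip\noindent\emph{The size of $r(N)$.} Let $\omega(N)$ be the number of primes of $\mathcal P$ that divide $N$, and put $\Omega(N):=(\omega(N)-\ell)/\sqrt\ell$. By \eqref{APs},
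\begin{equation}\label{div}
\mu(d\mid N)=\varrho(0;d)+O\left(X^{-\frac12}\right)\qquad(3\nmid d).
\end{equation}
We use the method of moments as in \cite{Bi}. Since $|\mathcal P|=X^{o(1)}$, each moment of $\Omega$ agrees up to $o(1)$ with its value in the model in which the events $p\mid N$ are independent, with probabilities $\varrho(0;p)=2/p-1/p^2$. Hence $\Omega$ is asymptotically standard normal under $\mu$.

If $N\le X^2$ and $r(N)\ne0$, then $\log_2r(N)-\omega(N)$ is nonnegative, where $\log_2$ is the logarithm to base $2$. It is at most $8$ plus the number of prime powers $p^i\mid N$ with $\chi(p)=1$, $p\le X^{1/4}$, and $p^i\notin\mathcal P$. By \eqref{div}, its mean over these $N$ is $O(\log\ell)$. Therefore, with $\mu$-probability $1-o(1)$,
\begin{equation}\label{EK}
\log_2r(N)=\ell+(\Omega(N)+o(1))\sqrt\ell.
\end{equation}
For special $p$ we have $\varrho(0;p)=p^{-2}$. So \eqref{div} also gives $\mu(w(N)=0)=o(1)$.

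\smallskip\noindent\emph{The lower bound.} Fix a real number $x>-\xi_0$, and let $\mathcal A:=\{N\le X\ell:r(N)>2^{\ell+x\sqrt\ell}\}$. Then $\mu(\mathcal A)\to1-\Phi(x)$ by \eqref{EK}. On the other hand, $\sum_{N\le X\ell}r(N)\ll X\ell$ gives $|\mathcal A|\ll b\,\ell\,2^{-(x+\xi)\sqrt\ell}$, so that \eqref{mass} is $o(1)$. Letting $x\downarrow-\xi_0$, we get $\liminf\Delta_3(b;n)\ge\Phi(\xi_0)$.

\smallskip\noindent\emph{The upper bound.} We may assume that $\xi_0<\infty$, so that $H\to\infty$. On pairs $N\ne N'$ with $N\equiv N'\pmod{9b}$, define the measure
\[
\Pi(N,N'):=b\,w(N)\mu(N)\mu(N').
\]
Pairs with an entry larger than $X\log^2n$ are negligible. Lemma~\ref{corr} with $d_1=d_2=1$ and partial summation show that the total mass of $\Pi$ is
\[
\Pi_0=\frac{2b}{Z^2}\cdot\frac{4\kappa_0^2}9\cdot\frac{CX}2\sum_{j\ge1}\mathfrak G(j)e^{-9j/H}+O\left(X^{-\frac17}\right)=1+o(1).
\]

Suppose that $\xi_0$ is finite. Then $H\le\log n$ for large $n$, so the relevant $j$ have no prime factor in $\mathcal P$. Lemma~\ref{corr} now gives
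\[
\Pi(d_1\mid N,\ d_2\mid N')=\Pi_0\,g(d_1,d_2)+O\left(X^{-\frac17}\right).
\]
The function $g$ describes independent random vectors, one for each $p\in\mathcal P$. Each takes the values $(1,0)$ and $(0,1)$ with probability $2/p+O(p^{-2})$ apiece, and is zero otherwise. The coordinates of their sum have means and variances $\ell+O(\log\ell)$, and covariance $O(1)$. By the method of moments, $(\Omega(N),\Omega(N'))$ tends under $\Pi$ to a pair of independent standard normal variables.

For finite $\xi_0$, fix $x<x'<-\xi_0$, and put $\Phi_0:=\Phi(x)$ and
\[
S:=\left\{N:\ w(N)\ne0,\ \Omega(N)\le x,\ r(N)\le2^{\ell+x'\sqrt\ell}\right\}.
\]
For $\xi_0=-\infty$, drop the condition on $\Omega$, and take $x':=-\xi/2$ and $\Phi_0:=1$. In both cases we have shown that
\[
\mu(S)\to\Phi_0\qquad\text{and}\qquad\Pi(S\times S)\le\Phi_0^2+o(1).
\]

Let $\mu_S(\nu)$ be the $\mu$-mass of the elements of $S$ in the class $\nu$ modulo $9b$. On $S$ we have $1/c(N)=b\,w(N)$. Summing over the $\nu$ with $c(\nu)\ne0$, and using \eqref{wbound} on the diagonal, we obtain
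\[
\sum_\nu\frac{\mu_S(\nu)^2}{c(\nu)}=\Pi(S\times S)+b\sum_{N\in S}w(N)\mu(N)^2
\le\Phi_0^2+o(1)+O\left(\ell^3\,2^{(x'+\xi)\sqrt\ell}\right)=\Phi_0^2+o(1).
\]
By Cauchy--Schwarz, it follows that
\[
\left(\sum_\nu|\mu_S(\nu)-\Phi_0c(\nu)|\right)^2\le\sum_\nu\frac{\mu_S(\nu)^2}{c(\nu)}-2\Phi_0\mu(S)+\Phi_0^2\le o(1).
\]
Therefore
\[
\Delta_3(b;n)\le\sum_\nu\max\big(0,c(\nu)-\mu_S(\nu)\big)+o(1)\le1-\Phi_0+o(1).
\]
Letting $x\uparrow-\xi_0$ in the finite case, we get $\limsup\Delta_3(b;n)\le\Phi(\xi_0)$. \qed

\subsection{Proof of Corollary \ref{C}}
By \eqref{cdef}, $c_t(a,b;n)$ depends on $n$ only modulo $b$. So the limit follows from Theorem~\ref{T1}. If every prime factor of $b$ divides $t$, then the product in \eqref{cdef} is empty. Otherwise \eqref{Fourier}, with $d$ a prime factor of $b$ not dividing $t$, shows that the distribution is not uniform.

For $t\ge4$ the density is positive by \eqref{deltabound}. For $t=2$ its zeros are given by \eqref{density} and the identity $8(2x^2+x)+1=(4x+1)^2$. For $t=3$ they are given by \eqref{inert}. \qed

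\section{Examples}\label{S6}

\subsection{Examples of Corollary \ref{C}}

\begin{example}
For odd $t$ and $b=2$, \eqref{cdef} gives $c_t(a,2;n)=\frac12+(-1)^{n-a}2^{-(t+1)/2}$. This is the bias found by Craig and Pun.
\end{example}

\begin{example}
The table lists the limiting distributions along $n\equiv0\pmod b$ for three composite moduli.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
t&b&\big(c_t(0,b;0),\dots,c_t(b-1,b;0)\big)\\ \hline
2&9&\frac19(2,0,0,2,3,0,2,0,0)\\
3&4&\frac18(3,2,3,0)\\
5&6&\frac1{216}(50,30,35,30,50,21)\\ \hline
\end{array}
\]
The first row gives $p_2(1,9;9n)=p_2(7,9;9n)=0$, although $p_2(1,3;9n)\sim\frac13p(9n)$.
\end{example}

\subsection{Examples of Theorems \ref{T1} and \ref{T2}}

\begin{example}
For $t=\lfloor n^{1/3}\rfloor$, the number of $t$-hooks is equidistributed modulo $b$ exactly when $b=o(n^{1/3})$. For an arbitrary sequence $t\to\infty$, its parity is equidistributed exactly when $te^{-\pi t/\sqrt{6n}}\to\infty$.
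\end{example}

\begin{example}
Let $b=\lfloor\sqrt n/(\log n)^\alpha\rfloor$ with $\alpha>0$ fixed. Then $\Delta_t(b;n)\to0$ for every fixed $t\ge4$. In contrast, $\Delta_3(b;n)$ tends to $0$, $\frac12$, or $1$ according as $\alpha$ is greater than, equal to, or less than $\log2$.
\end{example}

\end{document}
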